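\documentclass[12pt]{article}
\usepackage[T1]{fontenc}
\usepackage[margin=2.6cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks,citecolor=blue]{hyperref}

\newcommand{\E}{\mathbb{E}}
\newcommand{\Prob}{\mathbb{P}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Var}{\mathrm{var}}
\newcommand{\Dt}{D_1^{\mathrm{tot}}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\eps}{\varepsilon}

\newtheorem{prop}{Proposition}
\newtheorem{cor}{Corollary}
\newtheorem{lem}{Lemma}
\theoremstyle{definition}
\newtheorem{defi}{Definition}
\newtheorem{rem}{Remark}
\newtheorem{example}{Example}

\title{Rank Chaos Expansions. Optimal Derivative-Based\\ Lower Bounds for Total Sobol' Indices.}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A truncated Poincar\'e chaos expansion bounds a total Sobol' index from below by integrals of the model derivatives, but it ignores every interaction left out of the truncation. We add one variable to the expansion, the conditional rank of the output. The resulting Parseval formula still involves only a first derivative, accounts for interactions of all orders, and needs no spectral assumption. We prove that it is the best lower bound that follows from the joint law of the input, the output and the derivative, and that it gives the optimal remainder of a truncated expansion. Its terms are estimated with an error controlled by the derivative alone. For bounded Lipschitz models the bound is a sharp threshold. An i.i.d.\ sample of size $n$ certifies it up to $O(n^{-1/2})$ in any dimension, whereas certifying more requires, in the worst case, a number of gradient evaluations exponential in the dimension.
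\end{abstract}

\tableofcontents

\section{Introduction}

A numerical simulator may have hundreds of uncertain inputs, and one of the first tasks of global sensitivity analysis is to find those that matter. The usual criterion is the total Sobol' index \cite{Sobol,HS}, which collects the variance of all the ANOVA terms containing a given input. Its direct estimation calls for a special design. When an adjoint code delivers the gradient at little cost, one would rather work with a plain Monte Carlo sample of values and gradients. Derivative-based global sensitivity measures (DGSM) and Poincar\'e inequalities then provide upper bounds \cite{SK,LIPG,RBI}. Lower bounds are more delicate, since a large derivative may come from oscillations of tiny amplitude.

After results for particular distributions \cite{SM,KS}, a general method was found by Roustant, Gamboa and Iooss \cite{RGI}. They expand the model on the eigenfunctions of the Poincar\'e differential operators (PDO) of the inputs, express the coefficients with derivatives, and truncate the Parseval series. The method has since been combined with sparse regression \cite{Luthen} and extended to weighted operators \cite{HJR,RLHS}. All these lower bounds are partial sums of a series indexed by interactions, and an interaction that is not listed contributes nothing. Already for the $g$-Sobol' function, a fixed number of terms captures a fraction of the total index that is exponentially small in the dimension.

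In this paper we determine the optimal bound. Let $h$ be the model, $\Dt(h)$ the unnormalized total index of $X_1$, and $(\lambda_k,e_k)$ the eigenpairs of the PDO of $X_1$. Let $U$ be the rank of $h(X)$ in its conditional distribution given $X_1$. This variable is uniform and independent of $X_1$, so it can be treated as one more input. With $(\psi_m)$ the Legendre basis on $[0,1]$, we obtain
\begin{equation}\label{eq:intro}
\Dt(h)\ \ge\ R(h)=\sum_{k\ge1}\sum_{m\ge0}\frac1{\lambda_k^2}\,
\E\Big[\frac{\partial h}{\partial x_1}(X)\,e_k'(X_1)\,\psi_m(U)\Big]^2 .
\end{equation}
The terms $m=0$ add up to the first-order index, and the others come from interactions of any order. Our results are the following.
\begin{itemize}
\item A conditional form of (\ref{eq:intro}) contains both the identity and the inequality of \cite{RGI}, and extends to inputs that have no PDO basis (Proposition~\ref{prop:rank}).
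\item No larger bound follows from the joint law of $(X_1,h,\partial h/\partial x_1)$ (Proposition~\ref{prop:optimal}). Applied to the residual of a truncated expansion, (\ref{eq:intro}) gives the optimal remainder term (Corollary~\ref{cor:remainder}).
\item Each term of (\ref{eq:intro}) can be estimated with an error that depends on the DGSM of $X_1$, but neither on the dimension nor on the output variance (Proposition~\ref{prop:estim}).
\item For bounded Lipschitz models, $R(h)$ can be certified at the rate $n^{-1/2}$ in any dimension $d$. No method using at most $e^{cd}$ i.i.d.\ values and gradients certifies more in the worst case (Propositions~\ref{prop:certify} and~\ref{prop:barrier}).
\end{itemize}

Two ingredients come from causal inference. Written with conditional quantiles and without derivatives, the inequality $\Dt\ge R$ is the comonotone bound of Lei, Shi, Cao and Zhao \cite{LSCZ} for counterfactual heritability; see also \cite{BKW,GZ}. The link between conditional quantiles and averaged derivatives is due to Hoderlein and Mammen \cite{HM}, under regularity conditions on the conditional distribution. We remove these conditions. Our main point is that $R$ remains optimal when derivatives are observed, both at the level of distributions and at the level of samples.

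Section~\ref{sec:background} fixes the setting and states the result of \cite{RGI}. Section~\ref{sec:rank} introduces rank chaos expansions, and Section~\ref{sec:optimal} proves their optimality. Section~\ref{sec:estim} deals with derivative-based estimation, and Section~\ref{sec:threshold} with the threshold. Analytical examples and open questions are in Sections~\ref{sec:examples} and~\ref{sec:further}.

\section{Background on derivative-based lower bounds}\label{sec:background}

Let $X=(X_1,X_{-1})$ be an input vector in $\R^d$, $d\ge2$, with law $\mu$. We assume that $X_1$ is independent of $X_{-1}$ and that its law $\mu_1$ has a density $\rho$, positive almost everywhere on an interval $(a,b)$ and zero outside. The interval may be unbounded. A \emph{model} is a Borel function $h\in L^2(\mu)$ such that all the curves $t\mapsto h(t,x_{-1})$ are locally absolutely continuous on $(a,b)$. We write $h$ and $\partial_1h$ for $h(X)$ and $\frac{\partial h}{\partial x_1}(X)$, and we denote by $Y(t)=h(t,X_{-1})$ the random curve of the model. The DGSM of $X_i$ is $\nu_i=\E(\partial_ih)^2$, and
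\begin{equation}\label{eq:tot}
\Dt(h)=\E\,\Var(h\mid X_{-1})=\frac12\iint \E\big(Y(s)-Y(t)\big)^2\mu_1(ds)\mu_1(dt).
\end{equation}
Thus $\sqrt{\Dt}$ is a seminorm, dominated by the norm $\|\cdot\|$ of $L^2(\mu)$.

We call \emph{regular case} the setting of \cite{RGI}. The inputs are independent, and each has a density $e^{-V_i}$ on a compact interval, with $V_i$ continuous and piecewise $C^1$. The operator $y\mapsto -y''+V_i'y'$ with Neumann conditions then has eigenvalues $0=\lambda_{i,0}<\lambda_{i,1}<\dots$ and a Hilbert basis of eigenfunctions $e_{i,k}$, with $e_{i,0}=1$. For a multi-index $\ell$, set $e_\ell=e_{1,\ell_1}\otimes\dots\otimes e_{d,\ell_d}$ and $c_\ell=\langle h,e_\ell\rangle$. The main result of \cite{RGI} states that, for $h\in H^1(\mu)$,
\begin{equation}\label{eq:RGI}
\Dt(h)=\sum_{\ell_1\ge1}\frac{\langle\partial_1h,\partial_1e_\ell\rangle^2}{\lambda_{1,\ell_1}^2}
\ \ge\ B_\A(h):=\sum_{\ell\in\A,\ \ell_1\ge1}c_\ell^2 ,
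\end{equation}
the terms of the series being equal to $c_\ell^2$. The truncation set used there, denoted here by $\A_0$, corresponds to the functions $e_{1,1}$ and $e_{1,1}e_{j,1}$, $2\le j\le d$.

We shall use the Hoeffding--Fr\'echet inequality. If $A$ and $A'$ are square integrable, with quantile functions $Q_A$ and $Q_{A'}$, then
\begin{equation}\label{eq:HF}
\E(A-A')^2\ge\int_0^1(Q_A-Q_{A'})^2du .
\end{equation}
Equality holds if and only if the pair is \emph{comonotone}, that is, distributed as $(Q_A(U),Q_{A'}(U))$ with $U$ uniform. We also need two elementary lemmas.

\begin{lem}[Integration by parts]\label{lem:ibp}
Let $e\in L^2(\mu_1)$ be centered and let $\tau(t)=\rho(t)^{-1}\int_t^be\,d\mu_1$. If $y\in L^2(\mu_1)$ is locally absolutely continuous and $\dot y\tau\in L^1(\mu_1)$, then $\int ye\,d\mu_1=\int\dot y\tau\,d\mu_1$.
\end{lem}

\begin{proof}
Let $G=\rho\tau$. The derivative $(yG)'=\dot yG-ye\rho$ is Lebesgue integrable, so $yG$ has limits at $a$ and $b$. It suffices to see that they vanish. With $\bar F(t)=\mu_1((t,b))$, we have $G^2\le\|e\|^2\bar F$. A nonzero limit at $b$ would give $y^2\ge c/\bar F$ near $b$, whereas $1/\bar F$ is not $\mu_1$-integrable there. The argument at $a$ is the same, since $G(t)=-\int_a^te\,d\mu_1$.
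\end{proof}

\begin{lem}[Sorting curves]\label{lem:sort}
Let $y^1,\dots,y^N$ be locally absolutely continuous, and let $y^{(1)}\le\dots\le y^{(N)}$ be their pointwise order statistics. The $y^{(i)}$ are locally absolutely continuous. For almost every $t$, the equality $y^{(i)}(t)=y^j(t)$ implies $\dot y^{(i)}(t)=\dot y^j(t)$. In particular the pairs $(y^{(i)}(t),\dot y^{(i)}(t))$ are a permutation of the pairs $(y^j(t),\dot y^j(t))$.
\end{lem}

\begin{proof}
Sorting is a contraction of the Euclidean space $\R^N$, which gives the first claim. Two absolutely continuous functions have the same derivative at almost every point where they coincide, which gives the second.
\end{proof}

\section{Rank chaos expansions}\label{sec:rank}

Let $Z$ be a Borel function of $X_{-1}$ with values in some $\R^p$. It represents what we choose to retain of the other inputs, and it may be constant. Let $F(\cdot\mid t,z)$ and $Q(t,z,\cdot)$ be the distribution function and the quantile function of $Y(t)$ given $Z=z$.

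\begin{defi}[Conditional rank]
Let $V$ be uniform on $[0,1]$ and independent of $X$. The \emph{conditional rank} of the output is
\[
U=(1-V)\,F(h-\mid X_1,Z)+V\,F(h\mid X_1,Z).
\]
We set $R(h\mid Z)=\E\,\Var(h\mid Z,U)$, and we write $R(h)$ when $Z$ is constant.
\end{defi}

The variable $V$ only serves to break ties. It is classical \cite{Rusch} that $U$ is uniform given $(X_1,Z)$ and that $h=Q(X_1,Z,U)$ almost surely. Hence $X_1$, $Z$ and $U$ are independent, and $R(h\mid Z)$ is the total index of $X_1$ in the function $Q$. It depends only on the law of $(X_1,Z,h)$. By (\ref{eq:HF}), two models $g,h$ with conditional quantile functions $Q_g,Q_h$ satisfy
\begin{equation}\label{eq:lip}
\big|\sqrt{R(g\mid Z)}-\sqrt{R(h\mid Z)}\big|\le\|Q_g-Q_h\|\le\|g-h\|.
\end{equation}

\begin{prop}[Rank chaos lower bounds]\label{prop:rank}
Let $h$ be a model. Let $(e_k)_{k\ge0}$ be a Hilbert basis of $L^2(\mu_1)$ with $e_0=1$, and set $\tau_k(t)=\rho(t)^{-1}\int_t^be_k\,d\mu_1$.
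\begin{enumerate}
\item $\Dt(h)\ge R(h\mid Z)$. Equality holds if and only if, for almost all $(s,t)$, the pair $(Y(s),Y(t))$ is comonotone given $Z$.
\item If $\partial_1h\,\tau_k(X_1)$ is integrable for every $k\ge1$, then
\begin{equation}\label{eq:general}
R(h\mid Z)=\sum_{k\ge1}\E\Big(\E\big[\partial_1h\,\tau_k(X_1)\mid Z,U\big]^2\Big).
\end{equation}
\item In the regular case, suppose that $\nu_1<\infty$. For any Hilbert bases $(\varphi_j)$ and $(\psi_m)$ associated with the laws of $Z$ and $U$,
\begin{equation}\label{eq:PDO}
\Dt(h)\ge R(h\mid Z)=\sum_{k\ge1}\sum_{j,m}\frac1{\lambda_{1,k}^2}\,
\E\big[\partial_1h\;e_{1,k}'(X_1)\,\varphi_j(Z)\,\psi_m(U)\big]^2 .
\end{equation}
\end{enumerate}
\end{prop}

\begin{proof}
The first item is the comonotone bound of \cite{LSCZ}. It follows by writing (\ref{eq:tot}) for $h$ and for $Q$, and applying (\ref{eq:HF}) to $(Y(s),Y(t))$ given $Z$.

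Since $X_1$ is independent of $(Z,U)$, Parseval's formula in $L^2(\mu_1)$ gives
\[
R(h\mid Z)=\sum_{k\ge1}\E\big(\E[h\,e_k(X_1)\mid Z,U]^2\big).
\]
Fix $k\ge1$ and let $W=h\,e_k(X_1)-\partial_1h\,\tau_k(X_1)$. For the second item, we must show that $\E[W\mid Z,U]=0$.

Let $Y^1,\dots,Y^N$ be curves which, given $Z$, are independent copies of $Y$, independent of $X_1$. Define $(W^j,U^j)$ from $Y^j$ as $(W,U)$ is defined from $Y$, with independent tie-breaking variables. Given $(X_1,Z)$, these pairs are i.i.d.\ and the $U^j$ are uniform. As $Y^j(X_1)=Q(X_1,Z,U^j)$, the curve with the largest rank attains the maximum at $X_1$. By Lemma~\ref{lem:sort}, almost surely,
\[
Y^{(N)}(X_1)\,e_k(X_1)-\dot Y^{(N)}(X_1)\,\tau_k(X_1)=\sum_{j=1}^NW^j\,\mathbf 1\{U^j=\max_iU^i\}.
\]
We have $|Y^{(N)}|\le\sum_j|Y^j|$ and $|\dot Y^{(N)}|\le\sum_j|\dot Y^j|$, so Lemma~\ref{lem:ibp} applies to almost every realization of $Y^{(N)}$. The left-hand side therefore has mean zero given $Z$ and the curves. Multiplying by a bounded function $\chi(Z)$ and taking expectations, we get
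\[
0=N\,\E\big[W\chi(Z)\,U^{N-1}\big]\qquad\text{for all }N\ge1 .
\]
Polynomials are dense in $C([0,1])$, hence $\E[W\mid Z,U]=0$.

In the regular case, integrating $(\rho e_{1,k}')'=-\lambda_{1,k}\rho e_{1,k}$ from $t$ to $b$ gives $\tau_k=e_{1,k}'/\lambda_{1,k}$. The third item follows by expanding the conditional expectations in (\ref{eq:general}) on the basis $(\varphi_j\otimes\psi_m)$.
\end{proof}

\paragraph{PDO expansions as a special case.}
Take $\varphi_0=\psi_0=1$. For $Z=X_{-1}$, equality holds in (\ref{eq:PDO}), the terms $m\ge1$ vanish, and we recover the identity in (\ref{eq:RGI}). Now take the scalar variable
\[
Z=\sum_{j\ge2}\langle h,e_{1,1}e_{j,1}\rangle\,e_{j,1}(X_j).
\]
The bound $B_{\A_0}$ is the sum of the two terms of (\ref{eq:PDO}) with $k=1$, $m=0$ and $\varphi_j\in\{1,Z/\|Z\|\}$. The second term is omitted if $Z=0$. All the other terms are a gain.

\paragraph{Distributions without a PDO basis.}
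For the weighted bases of \cite{HJR,RLHS}, one has $\tau_k=we_k'/\lambda_k$, and (\ref{eq:general}) holds as soon as $\E[w(X_1)(\partial_1h)^2]<\infty$. However, no eigenfunction is needed. Bounded centered functions with compact support in $(a,b)$ are dense among centered functions, so we may choose the $e_k$, $k\ge1$, of this type. Then $\rho\tau_k$ is bounded with compact support, and (\ref{eq:general}) holds whenever $t\mapsto\E|\dot Y(t)|$ is locally integrable. This covers, for instance, the Laplace and Cauchy distributions.

\section{Optimality of the bounds}\label{sec:optimal}

The quantile function $Q$ reproduces the law of $(X_1,Z,h)$, but its derivative is an average of $\partial_1h$ and in general has a different law. One may therefore hope that the fluctuations of $\partial_1h$ around this average yield a better bound. The next result shows that they never do.

We assume that some uniform random variable $\xi=\xi(X_{-1})$ is independent of $Z$. This is the case if the inputs are independent and continuous and $Z$ omits one of $X_2,\dots,X_d$. It is always the case after adding an inactive input.

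\begin{prop}[Optimal lower bound]\label{prop:optimal}
For every model $h$,
\[
R(h\mid Z)=\inf\Dt(g),
\]
where the infimum is over the models $g$ such that $(X_1,Z,g,\partial_1g)$ and $(X_1,Z,h,\partial_1h)$ have the same law. One may restrict it to functions of $(x_1,Z,\xi)$ whose curves are order statistics of finitely many curves of $h$.
\end{prop}

\begin{proof}
Every such $g$ satisfies $\Dt(g)\ge R(g\mid Z)=R(h\mid Z)$.

Conversely, split the binary digits of $\xi$ into independent uniform variables $\xi_0,\xi_1,\dots$ There is a Borel map $\Lambda$ such that $\Lambda(z,\xi_j)$ has the law of $X_{-1}$ given $Z=z$ \cite[Lemma~3.22]{Kall}. Set $Y^j(t)=h(t,\Lambda(Z,\xi_j))$, sort $Y^1,\dots,Y^N$, and define
\[
g_N=Y^{(\lceil N\xi_0\rceil)}(X_1).
\]
By Lemma~\ref{lem:sort}, the pair $(g_N,\partial_1g_N)$ is drawn uniformly among the $N$ pairs $(Y^j(X_1),\dot Y^j(X_1))$. Given $(X_1,Z)$, each of these has the law of $(h,\partial_1h)$. Thus $g_N$ is an admissible model.

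Given $(X_1,Z)$, the value $g_N$ is the empirical quantile of level $\xi_0$ of an i.i.d.\ sample whose quantile function is $Q(X_1,Z,\cdot)$. This function is almost surely continuous at $\xi_0$, so $g_N\to g_\infty:=Q(X_1,Z,\xi_0)$ almost surely. Since $\|g_N\|=\|h\|=\|g_\infty\|$, the convergence also holds in $L^2$. Hence $\Dt(g_N)\to\Dt(g_\infty)=R(h\mid Z)$.
\end{proof}

\begin{rem}
The models $g_N$ have the same variance as $h$, so the result also holds for normalized indices. They need not be smooth. In the regular case with $\nu_1<\infty$, however, they are limits of smooth functions for the norm $\|g\|+\|\partial_1g\|$. So a bound that depends only on the law of $(X_1,Z,h,\partial_1h)$, is continuous for this norm, and is valid for all smooth models cannot exceed $R(h\mid Z)$ either.
\end{rem}

Conditioning on many inputs is not practical. It is simpler to keep a truncated expansion and to apply the rank bound to its residual.

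\begin{cor}[Optimal remainder of a truncated expansion]\label{cor:remainder}
Let the inputs be independent and continuous. Let $(e_\ell)$ be a tensor Hilbert basis with $e_{i,0}=1$ and with $e_{1,k}$ locally absolutely continuous. For a finite set $\A$, let $f=\sum_{\ell\in\A}c_\ell e_\ell$ and $r=h-f$. Then
\begin{equation}\label{eq:remainder}
\Dt(h)\ \ge\ B_\A(h)+R(r),
\end{equation}
and $R(r)>0$ unless $r$ is independent of $X_1$.

Suppose that every $\ell\in\A$ has a zero among $\ell_2,\dots,\ell_d$, as holds for $\A_0$ when $d\ge3$. Then the right-hand side of (\ref{eq:remainder}) is the infimum of $\Dt(g)$ over the models $g$ that have the same coefficients $(c_\ell)_{\ell\in\A}$ as $h$ and for which $(X_1,g-f,\partial_1(g-f))$ has the law of $(X_1,r,\partial_1r)$.
\end{cor}

\begin{proof}
By orthogonality, $\Dt(h)=B_\A(h)+\Dt(r)$, which gives (\ref{eq:remainder}). The same lower bound holds for every admissible $g$. Moreover, $R(r)=0$ exactly when the conditional quantile function of $r$ does not depend on $t$.

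Let $F_j$ be the distribution function of $X_j$, and take $\xi=F_2(X_2)+\dots+F_d(X_d)$ modulo $1$. This variable is uniform, and $(X_1,\xi)$ is independent of $X_J$ for every strict subset $J$ of $\{2,\dots,d\}$. Let $r_N=r_N(X_1,\xi)$ be the models built from $r$ in Proposition~\ref{prop:optimal}, and let $\ell\in\A$. If $\ell_j\ge1$ for some $j\ge2$, then $\langle r_N,e_\ell\rangle=0$ by independence. Otherwise $e_\ell$ depends only on $x_1$, and $\langle r_N,e_\ell\rangle=\langle r,e_\ell\rangle=0$ by equality in law. So $f+r_N$ is admissible, and $\Dt(f+r_N)=B_\A(h)+\Dt(r_N)\to B_\A(h)+R(r)$.
\end{proof}

Ranking the derivatives instead of the values controls the remainder from above.

\begin{prop}[Optimal upper bound]\label{prop:upper}
Assume that $t\mapsto\E\dot Y(t)^2$ is locally integrable. Let $P(t,z,\cdot)$ be the quantile function of $\dot Y(t)$ given $Z=z$. Fix $t_0\in(a,b)$ and set $H(t)=\int_{t_0}^tP(s,Z,\xi)\,ds$. Then
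\[
\Dt(h)\le\bar R(h\mid Z):=\E\,\Var_{\mu_1}(H).
\]
If $\bar R(h\mid Z)$ is finite, it is the total index of a model $g$ for which $(X_1,Z,\partial_1g)$ has the law of $(X_1,Z,\partial_1h)$. Furthermore, $\bar R(h\mid Z)\le C\,\E[w(X_1)(\partial_1h)^2]$ for every weighted Poincar\'e inequality $\Var_{\mu_1}(y)\le C\int w\dot y^2d\mu_1$.
\end{prop}

\begin{proof}
By (\ref{eq:HF}) given $Z$, we have $\E[\dot Y(s')\dot Y(t')]\le\E[\dot H(s')\dot H(t')]$ for almost all $(s',t')$. Integrating over $[s,t]^2$ gives $\E(Y(t)-Y(s))^2\le\E(H(t)-H(s))^2$, and (\ref{eq:tot}) gives the bound. The model $g=H(X_1)-\int H\,d\mu_1$ attains it. For the last claim, apply the Poincar\'e inequality to each realization of $H$.
\end{proof}

Under this assumption on $r$, the truncation error $\Dt(h)-B_\A(h)$ thus lies between $R(r)$ and $\bar R(r)$. Notice that the upper bound requires no choice of weight.

\paragraph{Extension to dependent inputs.}
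Keep the definition $\Dt(h)=\E\,\Var(h\mid X_{-1})$, and assume only that $X_1$ and $X_{-1}$ are independent given $Z$, with a conditional density $\rho_z$ of $X_1$ that is positive on $(a,b)$. For a nondegenerate Gaussian vector one may take the scalar $Z=\E[X_1\mid X_{-1}]$. The first two items of Proposition~\ref{prop:rank} remain true, with $e_k$ and $\tau_k$ built from $\rho_z$ measurably in $z$. To see this, apply them given $Z=z$ and integrate in $z$. Proposition~\ref{prop:optimal} remains true with the same proof.

\paragraph{Link to other works.}
The quantity $R(h)$ is the Wasserstein variance of the conditional laws of the output. It also appears as the price of fairness in regression \cite{LLR,Chzhen}. The comonotone bound is known to be tight when derivatives are not observed \cite{BKW,LSCZ}, but the extremal model is then $Q$ itself, which is not admissible in Proposition~\ref{prop:optimal} in general. The identity $\E[W\mid Z,U]=0$ is a weak form of the formula of \cite{HM}. Our proof by sorting allows the conditional law of the output to have atoms, gaps or a singular part.

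\section{Derivative-based estimation}\label{sec:estim}

The interest of (\ref{eq:RGI}) for screening is that the Monte Carlo error of its terms is small whenever $\nu_1$ is small. We show that rank chaos expansions keep this property, although $U$ is not observed.

From now on $Z$ is constant and $X_1$ is uniform on $[0,1]$. Replacing $X_1$ by $F_1(X_1)$ changes neither $\Dt$ nor $R$. It divides the derivative by $\rho$, which is bounded below in the regular case. Let $Y^1,\dots,Y^N$ be independent copies of $Y$, and set
\[
q_i(t)=\E\,Y^{(i)}(t),\qquad R_N(h)=\frac1N\sum_{i=1}^N\Var_{\mu_1}(q_i).
\]
We have $q_i(t)=\int_0^1Q(t,u)\beta_i(u)\,du$, where $\beta_i$ is the Beta$(i,N+1-i)$ density and $\sum_i\beta_i=N$. Jensen's inequality gives $R_N\le R$, and $R_1$ is the first-order index. In the proof of Proposition~\ref{prop:optimal}, $q_{\lceil N\xi_0\rceil}(X_1)=\E[g_N\mid X_1,\xi_0]$ converges to $g_\infty$ in $L^2$, so $R_N\to R$. Finally, since sorting is a contraction, $\sqrt{R_N}$ is $1$-Lipschitz for $\|\cdot\|$.

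As in rank-based estimation of first-order indices \cite{GGKL}, we compare sample points that are close in $x_1$. Take an i.i.d.\ sample of $(X_1,h,\partial_1h)$ of size $n\ge2N$. Let $\delta=N/n$ and $p=\Prob(\mathrm{Bin}(n,\delta)\ge N)$. A binomial law with an integer mean has this mean as its median \cite{KB}, so $p\ge1/2$.

For $s\in[0,1-\delta]$, call the window $[s,s+\delta]$ \emph{full} if it contains at least $N$ sampled values of $X_1$. In that case keep the first $N$ of these observations, in the order of sampling, and let $\hat v_i(s)$ be the derivative at the one with the $i$-th smallest output. Ties are broken by the order of sampling. If the window is not full, set $\hat v_i(s)=0$. Define
\[
\hat q_i(t)=\frac1p\int_0^{t\wedge(1-\delta)}\hat v_i(s)\,ds,\qquad
\hat R_N=\frac1N\sum_{i=1}^N\Var_{\mu_1}(\hat q_i).
\]

\begin{prop}[Estimation at the scale of the DGSM]\label{prop:estim}
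For every model with $\nu_1<\infty$,
\[
\E\Big(\sqrt{\hat R_N}-\sqrt{R_N(h)}\Big)^2\le\frac1N\sum_{i=1}^N\E\,\Var_{\mu_1}(\hat q_i-q_i)\le\frac52\,\frac{N\nu_1}{n}.
\]
\end{prop}

\begin{proof}
The first inequality is the triangle inequality. For the second, let $\theta_1,\dots,\theta_N$ be independent uniform variables. Sort the shifted curves $s\mapsto Y^j(s+\delta\theta_j)$ on $[0,1-\delta]$ into $S_1\le\dots\le S_N$, and put
\[
m_i(s)=\E S_i(s),\qquad\sigma_i(s)=\E\dot S_i(s)^2\ge\dot m_i(s)^2 .
\]
Lemma~\ref{lem:sort} gives $\frac1N\sum_i\int\sigma_i\le\nu_1$. Given which observations fall in a window, they are independent and their first coordinates are uniform in it. By Lemma~\ref{lem:sort} again, for almost every $s$, the law of $\hat v_i(s)$ given that the window is full is that of $\dot S_i(s)$. Hence
\[
\E\hat v_i(s)=p\,\dot m_i(s),\qquad\E\hat v_i(s)^2=p\,\sigma_i(s).
\]

\emph{Bias.} Up to an additive constant, $\E\hat q_i(t)=m_i(t\wedge(1-\delta))$. The point $t'=t\wedge(1-\delta)+\delta\theta_1$ is within $\delta$ of $t$. By Jensen's inequality and the contraction property of sorting,
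\[
\frac1N\sum_i\big(m_i(t\wedge(1-\delta))-q_i(t)\big)^2\le\E\big(Y(t')-Y(t)\big)^2\le\delta\int_{|s-t|\le\delta}\E\dot Y(s)^2ds .
\]
Integrating in $t$, we find $\frac1N\sum_i\Var_{\mu_1}(\E\hat q_i-q_i)\le2\delta^2\nu_1\le\delta\nu_1$.

\emph{Variance.} The variance of a primitive of $v$ is $\iint K(s,s')v(s)v(s')\,ds\,ds'$, where the kernel $K(s,s')=s\wedge s'-ss'$ is positive semidefinite and takes values in $[0,1/4]$.

If $|s-s'|>\delta$, the two windows are disjoint and $\E[\hat v_i(s)\hat v_i(s')]=p_2\,\dot m_i(s)\dot m_i(s')$, where $p_2$ is the probability that both are full. This number does not depend on $(s,s')$. Given that the first window contains $k$ points, the second contains $\mathrm{Bin}(n-k,\delta/(1-\delta))$ points, and this law is stochastically decreasing in $k$. Therefore $p_2\le p^2$. Since $\iint K\dot m_i\dot m_i\ge0$,
\begin{align*}
\E\,\Var_{\mu_1}(\hat q_i-\E\hat q_i)
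&\le\frac1{p^2}\iint K(s,s')\Big(\E[\hat v_i(s)\hat v_i(s')]-p_2\,\dot m_i(s)\dot m_i(s')\Big)ds\,ds'\\
&\le\frac14\Big(\frac1p+1\Big)\iint_{|s-s'|\le\delta}\frac{\sigma_i(s)+\sigma_i(s')}2\,ds\,ds'
\ \le\ \frac32\,\delta\int\sigma_i .
\end{align*}
Averaging in $i$ and adding the bias gives the result.
\end{proof}

In particular $\hat R_N$ is consistent for $R(h)$ when $N\to\infty$ and $N/n\to0$. Moreover, a polynomial $\psi_m$ of degree less than $N$ is a linear combination of the $\beta_i$. The coefficient $\E[h\,e_k(X_1)\psi_m(U)]$, whose square is a term of (\ref{eq:intro}), is then a linear combination of the $\langle q_i,e_k\rangle$. It is thus estimated with mean squared error at most $C_m\nu_1/n$.

The whole gradient allows us to estimate (\ref{eq:remainder}) with an error that depends on the dimension only through $\sum_j\nu_j$.

\begin{cor}\label{cor:estim}
Let $\mu$ be uniform on $[0,1]^d$ and $h\in H^1(\mu)$. Let $r$ be the residual of the PDO expansion on $\A_0$, and let $B=B_{\A_0}(h)+R_N(r)$. From $2n$ i.i.d.\ values and gradients, with $n\ge2N$, one can build $\hat B$ such that
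\[
\E\big(\sqrt{\hat B}-\sqrt B\big)^2\le\frac{5N\nu_1+12\sum_j\nu_j}{n}.
\]
\end{cor}

\begin{proof}
Let $e(t)=\sqrt2\cos\pi t$. The $d$ coefficients indexed by $\A_0$ are $c_1=\pi^{-2}\E[\partial_1h\,e'(X_1)]$ and $c_j=\pi^{-2}\E[\partial_jh\,e(X_1)e'(X_j)]$ for $j\ge2$. Their empirical versions on the first $n$ points satisfy
\[
\Delta:=\E|\hat c-c|^2\le\frac4{\pi^2n}\sum_j\nu_j .
\]
The corresponding residual $\hat r$ satisfies $\|\hat r-r\|=|\hat c-c|$ and, by orthogonality of the $\partial_1e_\ell$, $\|\partial_1\hat r\|^2\le\nu_1+\pi^2|\hat c-c|^2$. Compute $\hat R_N$ for $\hat r$ on the other $n$ points and set $\hat B=|\hat c|^2+\hat R_N$. By Proposition~\ref{prop:estim} and the Lipschitz property of $\sqrt{R_N}$, the error is at most $3\Delta+5(N/n)(\nu_1+\pi^2\Delta)$. We conclude with $N/n\le1/2$.
\end{proof}

\section{A threshold for certified lower bounds}\label{sec:threshold}

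Proposition~\ref{prop:optimal} concerns bounds that use a given marginal law. A statistician sees more, namely all the inputs and the whole gradient at each sample point. We now show that $R$ is also the limit of what such a sample can guarantee.

Let the inputs be uniform on $[0,1]^d$ and fix $L>0$. Denote by $\F_d$ the set of models with values in $[0,1]$ that are $L$-Lipschitz in $x_1$. Denote by $\F_d^*$ the subset of those that are $L$-Lipschitz in each variable.

\begin{prop}[Certifying the rank bound]\label{prop:certify}
There are a universal constant $C$ and a statistic $\hat R$ of $n$ i.i.d.\ copies of $(X_1,h)$ such that, for all $d$, all $h\in\F_d$ and all $\alpha\in(0,1)$,
\[
\Prob\bigg(|\hat R-R(h)|>C\sqrt{\frac{1+L+\log(1/\alpha)}n}\bigg)\le\alpha .
\]
\end{prop}

\begin{proof}
We combine a dual formula with an entropy bound, as is usual for empirical transport costs \cite{Chizat}. Let $\mathcal S$ be the set of functions $S:[0,1]^2\to[0,1]$ that are $L$-Lipschitz in $t$, nondecreasing in $z$, and such that $\int_0^1S(t,z)\,dt=z$. Put
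\[
\Phi_S(t,y)=\max_{0\le z\le1}\Big(yz-\int_0^zS(t,z')\,dz'\Big).
\]
We claim that
\begin{equation}\label{eq:dual}
R(h)=\max_{S\in\mathcal S}\E\big[h^2-2\Phi_S(X_1,h)\big].
\end{equation}
Let $M=\int_0^1Q(t,U)\,dt=\E[h\mid U]$, so that $R(h)=\E(h-M)^2$. As $M$ is independent of $X_1$, we have $\E\int_0^MS(X_1,z)\,dz=\E M^2/2$. Taking $z=M$ in the definition of $\Phi_S$ shows that the expectation in (\ref{eq:dual}) is at most $R(h)$. The maximized function is concave in $z$, so equality holds if $S(X_1,M)=h$.

Such an $S$ exists. The curves $Q(\cdot,u)$, $0<u<1$, are $L$-Lipschitz and pointwise ordered. Add the constants $0$ and $1$ and take the closure in $C([0,1])$. This gives a compact, totally ordered set of $L$-Lipschitz curves, on which the integral is injective. Its image is a compact subset of $[0,1]$ containing $0$ and $1$. For $z$ in the image, let $S(\cdot,z)$ be the curve with integral $z$, and interpolate affinely on the complementary intervals. Then $S\in\mathcal S$ and $S(X_1,M)=Q(X_1,U)=h$, which proves (\ref{eq:dual}).

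Define $\hat R$ as the supremum in (\ref{eq:dual}) with the expectation replaced by the sample mean. Each $\Phi_S$ takes values in $[0,1]$, is $L$-Lipschitz in $t$, and is convex and $1$-Lipschitz in $y$. By Bronshtein's theorem \cite[Corollary~2.7.10]{VW}, the convex $1$-Lipschitz maps of $[0,1]$ into itself are covered by $\exp(C\eps^{-1/2})$ uniform balls of radius $\eps$. Apply this at each point of a grid of mesh $\eps/L$ in $t$. The class $(\Phi_S)$ then has uniform-norm entropy at most $C(1+L)\eps^{-3/2}$.

Since $\int_0^1\eps^{-3/4}d\eps<\infty$, Dudley's entropy bound \cite[Section~2.14]{VW} shows that the largest deviation between the sample means and the expectations in (\ref{eq:dual}) has mean at most $C\sqrt{(1+L)/n}$. Changing one observation changes this deviation by at most $3/n$, and the bounded differences inequality completes the proof.
\end{proof}

Subtracting the error term from $\hat R$ gives a lower confidence bound for $\Dt(h)$ that is within $O(n^{-1/2})$ of $R(h)$, whatever the dimension. The next result says that, for every attainable pair of values $(R,\Dt)$, there is a model with nearly these values on which no method does better.

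\begin{prop}[Exponential cost beyond the rank bound]\label{prop:barrier}
Let $\eps\in(0,1)$. There are $c>0$ and $d_0$, depending only on $L$ and $\eps$, with the following property. Let $d\ge d_0$ and $n\le e^{cd}$. Let $\hat B$ be a statistic of $n$ i.i.d.\ copies of $(X,g(X),\nabla g(X))$ such that
\[
\Prob_g\big(\hat B>\Dt(g)\big)\le\alpha\qquad\text{for all }g\in\F_d^* .
\]
Then for every $h\in\F_{d'}$, in any dimension $d'\ge2$, there is $g\in\F_d^*$ with
\[
|\Dt(g)-\Dt(h)|\le\eps,\qquad|R(g)-R(h)|\le\eps,\qquad\Prob_g\big(\hat B>R(g)+\eps\big)\le\alpha+\eps .
\]
\end{prop}

\begin{proof}
Let $h_1=h$. By Proposition~\ref{prop:optimal}, there is $h_0\in\F_{d'}$ with $\Dt(h_0)\le R(h)+\eps/4$ such that $(X_1,h_0,\partial_1h_0)$ and $(X_1,h_1,\partial_1h_1)$ have the same law. We spread independent curves of $h_0$, or of $h_1$, over exponentially many small cells. The cells are obtained by random shifts, in the spirit of \cite{MPX}.

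\emph{Step 1: a random partition.} Let $\eta=(\eps^2/20)^2$ and $\theta=L\eta/2$. For $\omega\in\{-1,1\}^{d-1}$ and $x\in[0,1]^{d-1}$, set
\[
s_\omega(x)=\theta\langle\omega,x\rangle+\Gamma_\omega,\qquad
\chi_\omega=\min\Big\{1,\ \frac1\eta\Big(s_\omega-\max_{\omega'\ne\omega}s_{\omega'}\Big)_+\Big\},
\]
where the $\Gamma_\omega$ are independent standard Gumbel variables. The functions $\chi_\omega$ are $L$-Lipschitz in each variable, and at most one of them is positive at any point. Let $\omega(x)$ be the label with the largest score, which is unique for almost every $x$.

Recall that, for constants $b_\omega$, the largest of the $b_\omega+\Gamma_\omega$ has label $\omega$ with probability proportional to $e^{b_\omega}$. Hence $\omega(x)$ has the law
\[
p_x(\omega)=\prod_j\frac{e^{\theta\omega_jx_j}}{2\cosh\theta x_j},
\]
and
\begin{equation}\label{eq:pad}
\Prob\big(\chi_{\omega(x)}(x)=1\big)=\sum_\omega\frac{e^{-\eta}p_x(\omega)}{e^{-\eta}p_x(\omega)+1-p_x(\omega)}\ge e^{-\eta}\ge1-\eta .
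\end{equation}
Two points $x,x'$ have the same label with probability at most $\sum_\omega\sqrt{p_x(\omega)p_{x'}(\omega)}$. For independent uniform points, this gives
\begin{equation}\label{eq:coll}
\Prob\big(\omega(X_{-1})=\omega(X'_{-1})\big)\le\kappa^{d-1},\qquad
\kappa=\sum_\pm\bigg(\int_0^1\sqrt{\frac{e^{\pm\theta t}}{2\cosh\theta t}}\,dt\bigg)^2 .
\end{equation}
Strict Jensen's inequality shows that $\kappa<1$. Put $\gamma=\kappa^{(d-1)/4}$ and $c=\frac18\log(1/\kappa)$, so that $n\le1/\gamma$. Choose $d_0\ge2$ such that $\gamma\le\eps^2/20$ for $d\ge d_0$.

\emph{Step 2: two random models.} For $j\in\{0,1\}$, let $(y^\omega)$ be independent copies of the curve of $h_j$, independent of $\Gamma$. Define
\[
g_j(t,x)=\sum_\omega\chi_\omega(x)\,y^\omega(t),\qquad\tilde g_j(t,x)=y^{\omega(x)}(t).
\]
Then $g_j\in\F_d^*$. Indeed, on a coordinate line the derivative of $\chi_\omega$ vanishes almost everywhere on $\{\chi_\omega=0\}$, so at most one term contributes to the derivative of $g_j$. By (\ref{eq:pad}), $\E\|g_j-\tilde g_j\|\le\sqrt\eta$. For functions with values in $[0,1]$, both $\sqrt{\Dt}$ and $\sqrt R$ are at most $1/2$. Hence $\Dt$ is $1$-Lipschitz for $\|\cdot\|$ on such functions, and (\ref{eq:lip}) holds for them without the square roots.

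Let $\pi_\omega$ be the volume of the cell $\{\omega(x)=\omega\}$. By (\ref{eq:coll}), $\E\sum_\omega\pi_\omega^2\le\gamma^4$. The variable $\Dt(\tilde g_j)=\sum_\omega\pi_\omega\Var_{\mu_1}(y^\omega)$ therefore has mean $\Dt(h_j)$ and variance at most $\gamma^4$. Likewise, the conditional distribution function $\tilde F(y\mid t)$ of $\tilde g_1$ has mean $F(y\mid t)$ and variance at most $\gamma^4$. Its quantile function $\tilde Q$ thus satisfies
\[
\E\|\tilde Q-Q\|^2\le\E\iint|\tilde Q-Q|\,du\,dt=\E\iint|\tilde F-F|\,dy\,dt\le\gamma^2 .
\]
As $\sqrt\eta+\gamma\le\eps^2/10$, we obtain
\begin{equation}\label{eq:close}
\E|\Dt(g_j)-\Dt(h_j)|\le\frac{\eps^2}{10},\qquad\E|R(g_1)-R(h)|\le\frac{\eps^2}{10}.
\end{equation}

\emph{Step 3: the two samples are almost indistinguishable.} Let $\Prob_j$ be the joint law of the random model $g_j$ and of its sample. Condition on $\Gamma$ and on the $n$ input points. At a point $(t,x)$ of the cell $\omega$, the value and the gradient of $g_j$ are a fixed function of $(y^\omega(t),\dot y^\omega(t))$. For almost every $t$, the law of this pair does not depend on $j$. If the $n$ points lie in distinct cells, these pairs are independent, and the observations have the same conditional law for $j=0$ and $j=1$. By (\ref{eq:coll}), the laws of the sample under $\Prob_0$ and $\Prob_1$ are within $n^2\gamma^4\le\gamma\le\eps/10$ in total variation.

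\emph{Step 4: conclusion.} Let $E=\{\hat B>R(h)+\eps/2\}$. By the validity of $\hat B$, (\ref{eq:close}) and Markov's inequality,
\[
\Prob_0(E)\le\alpha+\Prob\big(\Dt(g_0)>\Dt(h_0)+\eps/4\big)\le\alpha+0.4\,\eps .
\]
Step 3 then gives $\Prob_1(E)\le\alpha+\eps/2$. By (\ref{eq:close}), with probability at least $1-0.4\,\eps$, both $\Dt(g_1)$ and $R(g_1)$ are within $\eps/2$ of their values for $h$. Some realization $g$ in this event satisfies $\Prob_g(E)\le(\alpha+\eps/2)/(1-0.4\,\eps)$. This is at most $\alpha+\eps$ when $\alpha+\eps\le1$, and the other case is trivial. Finally, $\{\hat B>R(g)+\eps\}\subseteq E$.
\end{proof}

\begin{rem}
The exponential order is exact. For $g\in\F_d^*$, the PDO coefficients satisfy $\pi^2\sum_\ell|\ell|^2c_\ell^2=\sum_j\nu_j\le dL^2$. For an integer $K\ge1$, the indices with $\ell_1+\dots+\ell_d>Kd$ thus contribute at most $L^2/(\pi^2K)$ to (\ref{eq:RGI}). There are at most $(e(K+1))^d$ other indices, and each coefficient is estimated by a sample mean with variance at most $1/n$. So $e^{Cd}$ points suffice to estimate $\Dt(g)$ itself to any fixed accuracy.
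\end{rem}

\section{Examples on analytical functions}\label{sec:examples}

In the three examples below the inputs are uniform and $Z$ is constant. The first two use the following consequence of Proposition~\ref{prop:rank}. If $h(x)=G(x_1,\zeta(x_{-1}))$, with $\zeta$ scalar and $G$ nondecreasing in its second argument, then $R(h)=\Dt(h)$. The functions $G$ and $\zeta$ need not be known.

\subsection{The $g$-Sobol' function}

\begin{example}
On $[-1/2,1/2]^d$, let $h(x)=\prod_i\big(1+\frac{4|x_i|-1}{1+a_i}\big)$ with $a_i\ge0$, and let $D_i=\frac1{3(1+a_i)^2}$. Then
\[
R(h)=\Dt(h)=D_1\prod_{j\ge2}(1+D_j).
\]
\end{example}

The equality holds because all the factors are nonnegative. Since $Q$ is the product of the first factor and a function of $u$, the eigenfunction $k=2$ alone gives in (\ref{eq:intro}) the fraction $96/\pi^4\approx0.986$ of the total index. This is the fraction of $D_1$ computed in \cite{RGI}. By contrast, suppose that all the $a_i$ are equal. Every ANOVA term then has variance at most $D_1$, so $M$ terms of any tensor chaos expansion give at most the fraction $M(1+D_1)^{1-d}$.

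\subsection{An interaction of maximal order}

\begin{example}
On $[0,1]^d$, let $h(x)=x_1\cos\big(2\pi(x_2+\dots+x_d)\big)$. Every term of (\ref{eq:RGI}) that involves fewer than $d$ variables is zero, whereas $R(h)=\Dt(h)=1/24$. The single term $k=m=1$ of (\ref{eq:intro}) equals $384/\pi^8$, which is $97\%$ of the total index in every dimension.
\end{example}

Indeed, the cosine has mean zero in each of its variables and follows the arcsine law, so $Q(t,u)=-t\cos\pi u$. The squared coefficient of $t$ on $\sqrt2\cos\pi t$ is $8/\pi^4$, and that of $\cos\pi u$ on $\sqrt3(2u-1)$ is $48/\pi^4$. This term is estimated by Proposition~\ref{prop:estim} with $N=2$.

\subsection{A function that needs the remainder formula}

\begin{example}
On $[0,1]^d$ with $d\ge3$, let $\zeta=\cos(2\pi(x_3+\dots+x_d))$ and $h(x)=\cos(2\pi x_2+\eps x_1\zeta)$. As $\eps\to0$, $\Dt(h)=\eps^2/48+O(\eps^3)$. The bound $R(h)$ is zero, and the terms of (\ref{eq:RGI}) with fewer than $d$ variables add up to $O(\eps^4)$. With $\A=\{(0,2,0,\dots,0)\}$, the bound (\ref{eq:remainder}) equals $\eps^2/48+O(\eps^3)$.
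\end{example}

Here the combination is asymptotically exact although both of its ingredients fail. The phase is uniform modulo $2\pi$ whatever $x_1$, so $h$ is independent of $X_1$ and $R(h)=0$. Next, uniformly in $x$ and $d$,
\[
h=\cos2\pi x_2-\eps\,x_1\zeta\sin2\pi x_2+O(\eps^2).
\]
The only ANOVA term of $x_1\zeta\sin2\pi x_2$ that contains $x_1$ involves all the variables, and its variance is $1/48$. This gives the claims on $\Dt(h)$ and on (\ref{eq:RGI}). Finally $r=-\eps x_1\zeta\sin2\pi x_2+O(\eps^2)$, the leading term has comonotone curves, and (\ref{eq:lip}) gives the value of $R(r)$.

\section{Further works}\label{sec:further}

Rank chaos expansions give the best lower bound available from an input, the output and the corresponding derivative, and they mark the limit of what an i.i.d.\ sample of subexponential size can guarantee. The latter statement is a worst-case one. For a given model, a good choice of $Z$ or $\A$ may do better, and it does not apply to pick-freeze designs.

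Several questions are left open. First, the sorted curves have corners, so a known bound on second derivatives would exclude them, and the optimal bound under such a constraint is not determined here. Second, we have no closed form for the optimal bound when the laws of $(X_1,X_j,h,\partial_1h)$ are prescribed for all $j$ at once. Third, the estimator of Proposition~\ref{prop:certify} requires an infinite-dimensional optimization and does not use derivatives, while that of Proposition~\ref{prop:estim} is explicit but targets $R_N$. The minimax error for $R$ with derivative data, as a function of both $\nu_1$ and the output variance, remains to be found. The estimators should also be tested on industrial models.

\begin{thebibliography}{99}\small

\bibitem{BKW} S.~Balakrishnan, E.~Kennedy and L.~Wasserman. Conservative inference for counterfactuals. arXiv:2310.12757, 2023.

\bibitem{Chizat} L.~Chizat, P.~Roussillon, F.~L\'eger, F.-X.~Vialard and G.~Peyr\'e. Faster Wasserstein distance estimation with the Sinkhorn divergence. \emph{NeurIPS}, 2020.

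\bibitem{Chzhen} E.~Chzhen, C.~Denis, M.~Hebiri, L.~Oneto and M.~Pontil. Fair regression with Wasserstein barycenters. arXiv:2006.07286, 2020.

\bibitem{GGKL} F.~Gamboa, P.~Gremaud, T.~Klein and A.~Lagnoux. Global sensitivity analysis: a novel generation of mighty estimators based on rank statistics. \emph{Bernoulli}, 28, 2022.

\bibitem{GZ} Z.~Gao and Q.~Zhao. Counterfactual explainability and analysis of variance. arXiv:2411.01625, 2024.

\bibitem{HJR} D.~Heredia, A.~Joulin and O.~Roustant. On one dimensional weighted Poincar\'e inequalities for global sensitivity analysis. arXiv:2412.04918, 2024.

\bibitem{HM} S.~Hoderlein and E.~Mammen. Identification of marginal effects in nonseparable models without monotonicity. \emph{Econometrica}, 75:1513--1518, 2007.

\bibitem{HS} T.~Homma and A.~Saltelli. Importance measures in global sensitivity analysis of nonlinear models. \emph{Reliab. Eng. Syst. Saf.}, 52:1--17, 1996.

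\bibitem{KB} R.~Kaas and J.~M.~Buhrman. Mean, median and mode in binomial distributions. \emph{Statist. Neerlandica}, 34:13--18, 1980.

\bibitem{Kall} O.~Kallenberg. \emph{Foundations of Modern Probability}, second edition. Springer, 2002.

\bibitem{KS} S.~Kucherenko and S.~Song. Derivative-based global sensitivity measures and their link with Sobol' sensitivity indices. arXiv:1605.07830, 2016.

\bibitem{LIPG} M.~Lamboni, B.~Iooss, A.-L.~Popelin and F.~Gamboa. Derivative-based global sensitivity measures: general links with Sobol' indices and numerical tests. \emph{Math. Comput. Simulation}, 87:45--54, 2013.

\bibitem{LLR} T.~Le~Gouic, J.-M.~Loubes and P.~Rigollet. Projection to fairness in statistical learning. arXiv:2005.11720, 2020.

\bibitem{LSCZ} H.~Lei, J.~Shi, H.~Cao and Q.~Zhao. Heritability: a counterfactual perspective. arXiv:2605.24123, 2026.

\bibitem{Luthen} N.~L\"uthen, O.~Roustant, F.~Gamboa, B.~Iooss, S.~Marelli and B.~Sudret. Global sensitivity analysis using derivative-based sparse Poincar\'e chaos expansions. arXiv:2107.00394, 2021.

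\bibitem{MPX} G.~L.~Miller, R.~Peng and S.~C.~Xu. Parallel graph decompositions using random shifts. \emph{SPAA}, 2013.

\bibitem{RBI} O.~Roustant, F.~Barthe and B.~Iooss. Poincar\'e inequalities on intervals -- application to sensitivity analysis. \emph{Electron. J. Stat.}, 11:3081--3119, 2017.

\bibitem{RGI} O.~Roustant, F.~Gamboa and B.~Iooss. Sensitivity analysis and generalized chaos expansions. Lower bounds for Sobol indices. arXiv:1906.09883, 2019. Published as: Parseval inequalities and lower bounds for variance-based sensitivity indices. \emph{Electron. J. Stat.}, 14:386--412, 2020.

\bibitem{RLHS} O.~Roustant, N.~L\"uthen, D.~Heredia and B.~Sudret. Gradient-enhanced global sensitivity analysis with Poincar\'e chaos expansions. arXiv:2510.03056, 2025.

\bibitem{Rusch} L.~R\"uschendorf. On the distributional transform, Sklar's theorem, and the empirical copula process. \emph{J. Statist. Plann. Inference}, 139:3921--3927, 2009.

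\bibitem{Sobol} I.~M.~Sobol'. Sensitivity estimates for nonlinear mathematical models. \emph{Math. Modeling Comput. Experiment}, 1:407--414, 1993.

\bibitem{SK} I.~M.~Sobol' and S.~Kucherenko. Derivative based global sensitivity measures and their link with global sensitivity indices. \emph{Math. Comput. Simulation}, 79:3009--3017, 2009.

\bibitem{SM} B.~Sudret and C.~V.~Mai. Computing derivative-based global sensitivity measures using polynomial chaos expansions. \emph{Reliab. Eng. Syst. Saf.}, 134:241--250, 2015.

\bibitem{VW} A.~W.~van der Vaart and J.~A.~Wellner. \emph{Weak Convergence and Empirical Processes}. Springer, 1996.

\end{thebibliography}

\end{document}
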